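\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tL}{\tilde L}
\newcommand{\D}{\mathscr D_+^1}
\newcommand{\C}{\mathscr C}
\allowdisplaybreaks

\title{\bf A Pointwise Approach to Singular Density Dependent SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.-Y. Wang's well-posedness and stability theorems for SDEs with a singular, density dependent drift. The main step is a contraction in a supremum norm weighted by a Gaussian smoothing of the initial data. It treats all exponents and both the local and the global $L^k$-norms at once, removes a restriction on $k$, and gives a pointwise stability bound. Two examples show that two conditions left implicit in the original statement cannot be omitted.
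\end{abstract}

\section{Introduction}

Diffusions whose coefficients involve their own law were introduced by McKean \cite{MC}. If the coefficients involve the value of the density at the current position, such diffusions represent nonlinear Fokker--Planck equations of local type, see \cite{BR}. Wang \cite{W} combined both kinds of dependence with a singular drift in the equation
\begin{equation}\label{E}
\dd X_t=b_t(X_t,\ell_{X_t}(X_t),\ell_{X_t})\,\dd t+\sigma_t(X_t,\ell_{X_t})\,\dd W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion and $\ell_{X_t}$ is the density of the $\R^d$-valued variable $X_t$. The coefficients $b$ and $\sigma$ are measurable, and their last argument ranges over $\D:=\{\rho\in L^1(\R^d):\rho\ge0,\ \int\rho\le1\}$.

\begin{defn}
A (strong) solution of \eqref{E} is a continuous adapted process $X$ such that $\ell_{X_t}$ exists for $t>0$ and, almost surely, $|b|+\|\sigma\|^2$ is integrable in time along $X$ and the integral form of \eqref{E} holds. For a weak solution the stochastic basis and $W$ may be chosen as well. Weak uniqueness refers to the law of $X$.
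\end{defn}

In \cite{W} the time integral is required to have finite expectation, so our uniqueness statements cover a larger class. The solutions constructed below meet that requirement if $\E|X_0|<\infty$ or if the Lipschitz part of the drift is bounded. Some proviso of this kind is needed already for $b_t(x)=x$.

\begin{rem}
(1) For additive noise, \eqref{E} was studied in \cite{HRZ} with a bounded drift and in \cite{IR} with a distributional one. Later related work includes \cite{LV} on Wasserstein dependence, \cite{HRW} on singular interactions, and \cite{WWY} on super-continuity and entropy estimates.

(2) The closest work is \cite{W}. From it we keep the freezing of the density, the Duhamel formula around the diffusion with Lipschitz drift, and the use of the heat kernel bounds of \cite{MPZ}. No result of \cite{W} is used. Perturbing a Gaussian bound by a singular drift is classical, see \cite{Z}. For $L^q$-$L^p$ drifts, Gaussian convolution inequalities like \eqref{K1} below, and the normalization of a difference of densities by a Gaussian, appear in \cite{JM}. The Girsanov argument in Section 4 and the parametrix in Section 5 are standard. Our contribution is to run the nonlinear fixed point and the stability estimate in one pointwise weighted norm, with the weight \eqref{weight}.
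\end{rem}

Section 2 states the two theorems, and Section 3 contains the kernel estimates. The theorems are proved in Sections 4 and 5, and the examples are in Section 6. The extension to reflecting SDEs in \cite{W} is not discussed.

\section{Main results and idea of proof}

Let $B(z,1)$ be the unit ball centered at $z$. For functions $h$ on $\R^d$ and $f$ on $[0,T]\times\R^d$, put
\[
\|h\|_{\tL^p}:=\sup_z\|1_{B(z,1)}h\|_{L^p},\quad
\|f\|_{L^p_q}:=\big\|\|f_t\|_{L^p}\big\|_{L^q(\dd t)},\quad
\|f\|_{\tL^p_q}:=\sup_z\|1_{B(z,1)}f\|_{L^p_q}.
\]
The $L^k$- and $\tL^k$-norms of a signed measure are those of its density. For $k=1$ singular measures are allowed, and these norms are $|\mu|(\R^d)$ and $\sup_z|\mu|(B(z,1))$. We fix
\[
(p_0,q_0)\in\mathscr K:=\Big\{(p,q)\in(2,\infty]^2:\frac dp+\frac2q<1\Big\},\qquad
\varepsilon:=1-\frac d{p_0}-\frac2{q_0}>0.
\]
For $\ell_{X_t}(x)$ we take the upper limit of the averages over the balls $B(x,1/n)$, or $0$ if it is infinite. This version is jointly measurable. Our a.e.\ bounds on densities and their differences then hold everywhere, so $\|\cdot\|_\infty$ may be read as the true supremum in the conclusions.

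\subsection{Density free noise}

Let $\sigma=\sigma_t(x)$ and $b_t(x,r,\rho)=b^{(1)}_t(x)+b^{(0)}_t(x,r,\rho)$. Let $k\in[1,\infty]$, and let $V$ be either $\tL^k$ or $L^k$. Assumption {\bf (A)} consists of the following conditions.
\begin{enumerate}
\item[$(A_1)$] The matrices $a:=\sigma\sigma^*$ and $a^{-1}$ are bounded, and $a_t$ is $\alpha$-H\"older continuous uniformly in $t$ for some $\alpha\in(0,1)$.
\item[$(A_2)$] There are $\theta\in\R$ and $1\le f\in\tL^{p_0}_{q_0}$ such that, for $t>0$, $r,\tilde r\ge0$ and $\rho,\tilde\rho\in V\cap\D$,
\begin{gather*}
|b^{(0)}_t(x,r,\rho)|\le f_t(x),\\
|b^{(0)}_t(x,r,\rho)-b^{(0)}_t(x,\tilde r,\tilde\rho)|\le t^\theta f_t(x)\big(|r-\tilde r|+\|\rho-\tilde\rho\|_V\big).
\end{gather*}
\item[$(A_3)$] $b^{(1)}_t(0)$ is bounded, and $b^{(1)}_t$ is Lipschitz continuous uniformly in $t$.
\item[$(A_4)$] The function $\hat f_t:=f_t\circ\psi_t$ belongs to $\tL^{p_0}_{q_0}$, where $\psi$ is the flow $\partial_t\psi_t=b^{(1)}_t\circ\psi_t$, $\psi_0=\mathrm{id}$.
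\end{enumerate}

\begin{thm}\label{T1}
Assume {\bf (A)} and $2\theta+\varepsilon>d/k$.
\begin{enumerate}
\item[$(1)$] For every initial law $\nu$ with $\|\nu\|_V<\infty$, equation \eqref{E} has a unique weak solution such that $\sup_{t>0}\|\ell_{X_t}\|_V<\infty$.
\item[$(2)$] There is an increasing function $\Lambda$ such that any two of these solutions, with initial laws $\nu_1$ and $\nu_2$, satisfy
\begin{equation}\label{stab}
\sup_{t\in(0,T]}\|\ell_{X^1_t}-\ell_{X^2_t}\|_V\le\Lambda\big(\|\nu_1\|_V\wedge\|\nu_2\|_V\big)\|\nu_1-\nu_2\|_V.
\end{equation}
\item[$(3)$] Suppose in addition that $\sigma_t$ is weakly differentiable and
\begin{equation}\label{SI}
\|\nabla\sigma\|\le F_1+\dots+F_l,\qquad 0\le F_i\in\tL^{p_i}_{q_i},\quad (p_i,q_i)\in\mathscr K.
\end{equation}
Then for every $X_0$ with a law as in $(1)$ there is a unique strong solution in the same class.
\end{enumerate}
\end{thm}

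\begin{rem}\label{R}
Part (1) of \cite[Theorem 2.1]{W} is the case $V=\tL^k$. Part (2) is the case $V=L^k$ with $f$ equal to a constant plus a function in $L^{p_0}_{q_0}$. The restriction $k\ge p_0/(p_0-1)$ imposed there is not needed. On the other hand, the printed statement is false without the following two corrections, which we have made.

(a) The exponent condition is written in \cite{W} as $k>k_0:=d/(2\theta+\varepsilon)$ with $\theta>-\varepsilon$. This is our condition when $2\theta+\varepsilon>0$, which the proof there uses. If $2\theta+\varepsilon<0$, uniqueness can fail (Example \ref{X1}).

(b) Condition $(A_4)$ is not stated in \cite{W}. The maps $\psi_t^{\pm1}$ are Lipschitz uniformly in $t$, so $(A_4)$ is automatic if $t\mapsto\|f_t\|_{\tL^{p_0}}$ is in $L^{q_0}$. This covers $q_0=\infty$ and all of part (2). It is also automatic if $b^{(1)}$ is bounded, since then $\psi_t-\mathrm{id}$ is bounded. In the remaining case it cannot be dropped (Example \ref{X2}). The gap is in the proof of \cite[Lemma 3.2]{W}, where a fixed ball is replaced by a moving one under a time integral.
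\end{rem}

\subsection{Density dependent noise}

Write $C^\beta_b$ for the space of bounded $\beta$-H\"older functions with its usual norm.
\begin{enumerate}
\item[{\bf (B)}] There are $1\le f\in\tL^{p_0}_{q_0}$, $C>0$ and $\alpha\in(0,1)$ such that, for $r,\tilde r\ge0$ and $\rho,\tilde\rho\in L^\infty\cap\D$,
\begin{gather*}
|b_t(x,r,\rho)|\le f_t(x),\qquad \|\sigma\|_\infty+\|\nabla\sigma\|_\infty+\|(\sigma\sigma^*)^{-1}\|_\infty\le C,\\
|b_t(x,r,\rho)-b_t(x,\tilde r,\tilde\rho)|\le C\big(|r-\tilde r|+\|\rho-\tilde\rho\|_\infty\big),\\
\|\sigma_t(\cdot,\rho)-\sigma_t(\cdot,\tilde\rho)\|_{C^\alpha_b}\le C\|\rho-\tilde\rho\|_\infty.
\end{gather*}
\end{enumerate}
The next result is \cite[Theorem 2.2]{W}, without its assumption that $\nabla\sigma$ is H\"older continuous.

\begin{thm}\label{T2}
Assume {\bf (B)} and let $\beta\in(0,\varepsilon)$. If $\ell_{X_0}\in C_b^\beta$, then \eqref{E} is weakly and strongly well-posed among solutions with $\sup_t\|\ell_{X_t}\|_\infty<\infty$. For some constant $c$ and some increasing function $\Lambda$, these solutions satisfy
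\begin{gather*}
\sup_t\|\ell_{X_t}\|_{C^\beta_b}\le c\|\ell_{X_0}\|_{C_b^\beta},\\
\sup_t\|\ell_{X^1_t}-\ell_{X^2_t}\|_\infty\le\Lambda\big(\|\ell_{X^1_0}\|_{C_b^\beta}\wedge\|\ell_{X^2_0}\|_{C_b^\beta}\big)\|\ell_{X^1_0}-\ell_{X^2_0}\|_\infty.
\end{gather*}
\end{thm}

\subsection{Idea of proof}

Let $G_t\mu$ be a Gaussian smoothing of a measure $\mu$, transported by the flow $\psi_t$. The key fact is that the Duhamel operator maps $\e^{\lambda t}G_t\mu$ to a function that is \emph{pointwise} at most a small multiple of it, whatever $\mu$ is. With $\mu=\nu$ this bounds the density by $cG_t\nu$. With
\begin{equation}\label{weight}
\mu=|\nu_1-\nu_2|+\|\nu_1-\nu_2\|_V\,\nu_2
\end{equation}
it bounds the difference of two densities. The second summand absorbs the nonlinear term. The space $V$ enters only through the elementary Lemma \ref{LG}.

Thus we need no $\tL^p_q$-$\tL^{p'}_q$ estimates of semigroups, no Krylov or Khasminskii estimates, no bootstrap in the exponent, and no case distinction in $k$ or $V$.

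\section{Heat kernel estimates}

Assume $(A_1)$, $(A_3)$ and $(A_4)$. The letter $c$ denotes constants that may change from line to line and depend only on the data in the assumptions and on the fixed exponents. For a measurable field $Z$ with $|Z|\le f$, consider
\begin{equation}\label{L}
\dd X_t=(b^{(1)}_t+Z_t)(X_t)\,\dd t+\sigma_t(X_t)\,\dd W_t.
\end{equation}
Besides standard stochastic calculus, we use three known facts about this density independent equation. The last one is needed only for strong solutions.

\begin{thm}\label{known}
\begin{enumerate}
\item[$(1)$] {\rm(\cite[Theorem 1.2, Remark 1.3]{MPZ}, applied to $\sqrt a$.)} For $Z=0$, equation \eqref{L} is weakly well-posed, and its transition density satisfies
\[
|\nabla^i_xp_{s,t}(x,y)|\le c(t-s)^{-\frac{d+i}2}\exp\Big(-\frac{|\psi_t(\psi_s^{-1}(x))-y|^2}{c(t-s)}\Big),\qquad i=0,1,2.
\]
\item[$(2)$] {\rm(\cite[Theorem 2.8, Remark 2.9]{KP}.)} Let $L_s:=\frac12\tr(a_s\nabla^2)+b^{(1)}_s\cdot\nabla$ and $\varphi\in C_0^\infty(\R^d)$. The equation $v_s=\varphi+\int_s^tL_rv_r\,\dd r$, $s\in[0,t]$, has a continuous solution with $\sup_s\|v_s\|_{C_b^{2+\alpha}}<\infty$.
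\item[$(3)$] {\rm(\cite[Theorem 2.1, Remark 2.1]{W2}.)} If \eqref{SI} holds and $|Z|\in\tL^{p_0}_{q_0}$, then \eqref{L} has pathwise uniqueness.
\end{enumerate}
\end{thm}

In \cite{W2} the exponents are finite and $b^{(1)}$ is differentiable. This is no loss: infinite exponents can be lowered, and $b^{(1)}$ can be mollified, with the bounded difference added to $Z$. In (2), It\^o's formula gives $v_s(x)=\int p_{s,t}(x,y)\varphi(y)\,\dd y$.

For $\kappa>0$ and a measure $\mu$, define
\begin{gather*}
g_t(z):=(\kappa\pi t)^{-\frac d2}\e^{-\frac{|z|^2}{\kappa t}},\qquad G_t\mu:=(g_t*\mu)\circ\psi_t^{-1},\\
H_{s,t}(x,y):=(t-s)^{-\frac12}g_{t-s}(z)\,\e^{-|z|},\quad\text{where } z=\psi_t^{-1}(y)-\psi_s^{-1}(x).
\end{gather*}
The maps $\psi_t^{\pm1}$ are uniformly Lipschitz, and the factor $\e^{-|z|}$ can be gained by widening the Gaussian. So for large $\kappa$, which we now fix, Theorem \ref{known}(1) gives a constant $c_0$ such that
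\begin{equation}\label{HK}
\int p_{0,t}(x,\cdot)\,\mu(\dd x)\le c_0G_t\mu,\qquad |\nabla_xp_{s,t}|\le c_0H_{s,t}.
\end{equation}
For $h\ge0$ on $[0,T]\times\R^d$, set
\[
(Kh)_t(y):=c_0\int_0^t\!\!\int H_{s,t}(x,y)h_s(x)\,\dd x\,\dd s.
\]
Choose $\eta,\delta>0$ with $\eta+\delta=\varepsilon/2$. In the setting of Theorem \ref{T1} we also require $\eta\ge\frac d{2k}-\theta$, which is possible because $2\theta+\varepsilon>d/k$. With a prime denoting the conjugate exponent,
\begin{equation}\label{exp}
\frac1{q_0'}=\frac12+\frac d{2p_0}+\eta+\delta.
\end{equation}

\begin{lem}\label{LK}
Let $\lambda>0$, let $\mu$ be a $\sigma$-finite measure, and put $w_t:=\e^{\lambda t}G_t\mu$. For any $h\ge0$ and any probability measure $\nu$,
\begin{gather}
K\big((1+s^{-\eta})fw\big)\le c\lambda^{-\delta}w\quad\text{pointwise},\label{K1}\\
\int_0^T\!\!\int\e^{-\lambda t}f_t\,(Kh)_t\,\dd y\,\dd t\le c\lambda^{-\delta}\int_0^T\!\!\int\e^{-\lambda t}h_t\,\dd y\,\dd t,\label{K2}\\
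\int_0^T\!\!\int f_t^2\,G_t\nu\,\dd y\,\dd t\le c.\label{K3}
\end{gather}
Here $s$ is the time variable of the function to which $K$ is applied.
\end{lem}

\begin{proof}
Summing over a lattice of unit balls, $(A_4)$ gives
\[
M:=\sup_z\|\e^{-|\cdot-z|}\hat f\|_{L^{p_0}_{q_0}}<\infty.
\]
Also $\|g_r\|_{L^{p_0'}}=cr^{-d/(2p_0)}$. By H\"older's inequality, for any weights $\phi_s\ge0$, variances $r_s>0$ and centers $x_s$ on an interval $I\subset[0,T]$,
\begin{equation}\label{Ho}
\int_I\phi_s\int g_{r_s}(x-x_s)\,\e^{-|x-z|}\hat f_s(x)\,\dd x\,\dd s\le cM\big\|\phi\,r^{-\frac d{2p_0}}\big\|_{L^{q_0'}(I)}.
\end{equation}
Below we use $\e^{-\lambda\tau}\le(\lambda\tau)^{-\delta}$, and the fact that a change of variables by $\psi_s$ costs only a constant.

For \eqref{K1}, by Tonelli's theorem we may take $\mu$ to be the unit mass at a point $x_0$. The term $1$ can be dropped since $1\le T^\eta s^{-\eta}$. Evaluate at $(t,\psi_t(z))$, replace $x$ by $\psi_s(x)$, and use the Brownian bridge identity
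\[
g_s(x-x_0)\,g_{t-s}(z-x)=g_t(z-x_0)\,g_{s(t-s)/t}\Big(x-x_0-\frac st(z-x_0)\Big).
\]
As $w_t(\psi_t(z))=\e^{\lambda t}g_t(z-x_0)$, inequality \eqref{Ho} yields
\[
\frac{K(s^{-\eta}fw)_t}{w_t}\le c\lambda^{-\delta}\Big\|s^{-\eta}(t-s)^{-\frac12-\delta}\Big(\frac{s(t-s)}t\Big)^{-\frac d{2p_0}}\Big\|_{L^{q_0'}((0,t),\dd s)}.
\]
By \eqref{exp}, this norm is finite and, by scaling, independent of $t$.

Next, \eqref{Ho} and \eqref{exp} give
\[
\int_s^T\!\!\int\e^{-\lambda(t-s)}H_{s,t}(x,y)f_t(y)\,\dd y\,\dd t\le c\lambda^{-\delta}\big\|\tau^{-\frac12-\delta-\frac d{2p_0}}\big\|_{L^{q_0'}(0,T)}\le c\lambda^{-\delta}.
\]
Integrating against $\e^{-\lambda s}h_s(x)\,\dd x\,\dd s$ proves \eqref{K2}.

Finally, $\|\e^{2|\cdot|}g_t\|_{L^{(p_0/2)'}}\le ct^{-d/p_0}$, and this function of $t$ lies in $L^{(q_0/2)'}(0,T)$ because $\varepsilon>0$. So H\"older's inequality gives $\int_0^T\!\int\hat f_t^2(y)g_t(y-x)\,\dd y\,\dd t\le cM^2$ for all $x$, and \eqref{K3} follows.
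\end{proof}

\begin{lem}\label{LG}
For a finite measure $\mu$ and $t\in(0,T]$, we have $\|G_t\mu\|_V\le c\|\mu\|_V$ and $\|G_t\mu\|_\infty\le ct^{-\frac d{2k}}\|\mu\|_V$.
\end{lem}

\begin{proof}
Composition with $\psi_t^{-1}$ is bounded on $V$, so it suffices to treat $g_t*\mu$. The first bound follows from Minkowski's inequality and the translation invariance of $\|\cdot\|_V$. For the second, tile $\R^d$ by cubes $Q$ of side $\sqrt{t/(Td)}$. Each lies in a unit ball, so $\mu(Q)\le ct^{\frac d2(1-\frac1k)}\|\mu\|_V$. Moreover $\sum_Q\sup_Qg_t(y-\cdot)\le ct^{-d/2}$ for every $y$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first solve the frozen equation.

\begin{lem}\label{LL}
Let $|Z|\le f$. For any initial law $\nu$, equation \eqref{L} is weakly well-posed, and $X_t$ has a density $u_t$ for $t>0$. There is a constant $c_1$, independent of $Z$ and $\nu$, such that for each $t>0$, almost everywhere,
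\begin{gather}
u_t\le c_1G_t\nu,\label{G}\\
u_t(y)=\int p_{0,t}(x,y)\,\nu(\dd x)+\int_0^t\!\!\int u_s(x)\,Z_s(x)\cdot\nabla_xp_{s,t}(x,y)\,\dd x\,\dd s.\label{Du}
\end{gather}
In particular, $\E\int_0^Tf_t^2(X_t)\,\dd t\le c$ by \eqref{K3}.
\end{lem}

\begin{proof}
(a) \emph{Every solution satisfies \eqref{G} and \eqref{Du}.} Fix $\lambda$ so that the factors $c\lambda^{-\delta}$ in Lemma \ref{LK} are at most $\frac12$, and let $w_t:=\e^{\lambda t}G_t\nu$. For $0\le\varphi\in C_0^\infty$ and $v\ge0$ as in Theorem \ref{known}(2), It\^o's formula shows that
\begin{equation}\label{mart}
v_s(X_s)-\int_0^s(Z_r\cdot\nabla v_r)(X_r)\,\dd r,\qquad s\in[0,t],
\end{equation}
is a martingale. With $\inf\emptyset=\infty$, let
\[
\tau_n:=\inf\Big\{t:\int_0^t|Z_s(X_s)|\,\dd s\ge n\Big\},\qquad \nu^n_t:=\PP(X_t\in\cdot\,,\ t<\tau_n).
\]
The measure $J(\dd s,\dd x):=|Z_s(x)|\,\nu^n_s(\dd x)\,\dd s$ has mass at most $n$. Stopping \eqref{mart} at $\tau_n$ and using \eqref{HK}, we get
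\begin{equation}\label{U}
\int\varphi\,\dd\nu^n_t\le\int\varphi U_t\,\dd y,\qquad U_t:=c_0G_t\nu+c_0\int_{[0,t)\times\R^d}H_{s,t}(x,\cdot)\,J(\dd s,\dd x).
\end{equation}
Since $\int H_{s,t}(x,y)\,\dd y\le c(t-s)^{-1/2}$, the function $U$ is integrable on $[0,T]\times\R^d$. Hence $\nu_t^n\le U_t\,\dd y$ for a.e.\ $t$, and $J$ has an integrable density $j\le fU$.

Put $h:=(j-2c_0fw)^+$. By \eqref{K1},
\[
U=c_0G\nu+Kj\le c_0w+2c_0K(fw)+Kh\le2c_0w+Kh.
\]
Together with $j\le fU$ this gives $h\le fKh$. As $h$ is integrable, \eqref{K2} forces $h=0$ a.e. Thus $U_t\le2c_0w_t$ for every $t$. Letting $n\to\infty$ in \eqref{U} proves that $u_t$ exists and satisfies \eqref{G}, with $c_1=2c_0\e^{\lambda T}$. Taking expectations in \eqref{mart} now gives \eqref{Du}; Fubini's theorem applies by \eqref{K1}.

(b) \emph{Existence and uniqueness.} Let $X$ solve \eqref{L}, and let $Z'$ be another field with $|Z'|\le f$. Put
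\[
\xi_t:=\{\sigma_t^*a_t^{-1}(Z'_t-Z_t)\}(X_t),\qquad R:=\exp\Big(\int_0^T\xi_t\cdot\dd W_t-\frac12\int_0^T|\xi_t|^2\,\dd t\Big).
\]
Define $R_n$ in the same way from the bounded process $\xi^n_t:=\xi_t1_{\{f_t(X_t)\le n\}}$. By (a) and \eqref{K3}, $R$ is well defined and $R_n\to R$ in probability. Under $R_n\PP$, the process $X$ solves \eqref{L} with the field $Z'1_{\{f\le n\}}+Z1_{\{f>n\}}$, which is bounded by $f$. So (a) and \eqref{K3} also give
\[
\E[R_n\log R_n]=\frac12\E\Big[R_n\int_0^T|\xi_t^n|^2\,\dd t\Big]\le c.
\]
Hence $(R_n)$ is uniformly integrable and $\E R=1$. By Girsanov's theorem, $X$ solves \eqref{L} with the field $Z'$ under $R\PP$.

Starting from $Z=0$ gives existence. For uniqueness take $Z'=0$. The law of $X$ under $R\PP$ is then determined by Theorem \ref{known}(1), and
\[
\frac1R=\exp\Big(\int_0^T(a_t^{-1}Z_t)(X_t)\cdot\big(\dd X_t-b_t^{(1)}(X_t)\,\dd t\big)-\frac12\int_0^T(Z_t\cdot a_t^{-1}Z_t)(X_t)\,\dd t\Big)
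\]
is a functional of $X$. This determines the law of $X$ under $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\C_\nu$ be the set of measurable functions $\gamma$ on $(0,T]\times\R^d$ with $\gamma_t\in\D$ and $\gamma_t\le c_1G_t\nu$ for all $t$. Each $\gamma_t$ is taken up to null sets. By Lemma \ref{LG}, $\sup_t\|\gamma_t\|_V<\infty$. Let $\Phi^\nu\gamma$ be the density of the solution of \eqref{L} with initial law $\nu$ and field
\[
Z^\gamma_t(x):=b^{(0)}_t(x,\gamma_t(x),\gamma_t).
\]
By Lemma \ref{LL}, $\Phi^\nu$ maps $\C_\nu$ into itself. Any solution of \eqref{E} in the stated class solves an equation \eqref{L} with $|Z|\le f$, so its density lies in $\C_\nu$ too. Hence these solutions are exactly the solutions of \eqref{L} with $Z=Z^\gamma$, where $\gamma$ is a fixed point of $\Phi^\nu$.

Let $\gamma^i\in\C_{\nu_i}$ and $u^i:=\Phi^{\nu_i}\gamma^i$ for $i=1,2$, where $\|\nu_2\|_V\le\|\nu_1\|_V<\infty$. Take $D>0$ with $D\ge\|\nu_1-\nu_2\|_V$, and set
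\begin{gather*}
S:=1+\|\nu_2\|_V,\qquad \mu:=|\nu_1-\nu_2|+D\nu_2,\\
w_t:=\e^{\lambda t}G_t\mu,\qquad N(h):=\sup_{t\in(0,T]}\|h_t/w_t\|_\infty.
\end{gather*}
Since $\nu_1+\nu_2\le(1+2/D)\mu$, both $N(\gamma^1-\gamma^2)$ and $N(u^1-u^2)$ are finite. By $(A_2)$, Lemma \ref{LG}, $\|\mu\|_V\le DS$ and $\eta\ge\frac d{2k}-\theta$,
\begin{align*}
|Z_s^{\gamma^1}-Z_s^{\gamma^2}|&\le s^\theta f_s\big(\|w_s\|_\infty+\|w_s\|_V\big)N(\gamma^1-\gamma^2)\\
&\le cs^{-\eta}f_s\,\e^{\lambda s}DS\,N(\gamma^1-\gamma^2).
\end{align*}
The choice of $\mu$ and \eqref{G} give $\e^{\lambda s}Du_s^2\le c_1w_s$. Therefore
\begin{align*}
|u^1_sZ_s^{\gamma^1}-u^2_sZ_s^{\gamma^2}|&\le f_s|u_s^1-u_s^2|+u_s^2|Z_s^{\gamma^1}-Z_s^{\gamma^2}|\\
&\le f_sw_s\big\{N(u^1-u^2)+cSs^{-\eta}N(\gamma^1-\gamma^2)\big\}.
\end{align*}
Subtract the two formulas \eqref{Du}, and apply \eqref{HK} and \eqref{K1}. For a constant $c_2$ we obtain
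\[
N(u^1-u^2)\le c_01_{\{\nu_1\ne\nu_2\}}+c_2S\lambda^{-\delta}\big\{N(u^1-u^2)+N(\gamma^1-\gamma^2)\big\}.
\]
With $\lambda:=(3c_2S)^{1/\delta}$ this becomes
\begin{equation}\label{con}
N(u^1-u^2)\le\tfrac32c_01_{\{\nu_1\ne\nu_2\}}+\tfrac12N(\gamma^1-\gamma^2).
\end{equation}

Take $\nu_1=\nu_2=\nu$ and $D=1$. The set $\C_\nu$ is complete for the distance given by $N$, and \eqref{con} says that $\Phi^\nu$ is a contraction. It has a unique fixed point $\bar\gamma$, and Lemma \ref{LL} proves (1). Under \eqref{SI}, Theorem \ref{known}(3) and the Yamada--Watanabe theorem make \eqref{L} with $Z=Z^{\bar\gamma}$ strongly well-posed. This proves (3).

For $\nu_1\ne\nu_2$, take $D=\|\nu_1-\nu_2\|_V$ and let $\gamma^i=u^i$ be the fixed points. Then \eqref{con} gives $N(u^1-u^2)\le3c_0$, that is,
\begin{equation}\label{pw}
|\ell_{X_t^1}-\ell_{X_t^2}|\le3c_0\e^{\lambda t}\,G_t\big(|\nu_1-\nu_2|+\|\nu_1-\nu_2\|_V\,\nu_2\big).
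\end{equation}
By Lemma \ref{LG}, this pointwise bound implies \eqref{stab} with $\Lambda(r)=c(1+r)\exp\big(c(1+r)^{1/\delta}\big)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Now $b^{(1)}=0$ and $\psi_t=\mathrm{id}$. Let $\C$ be the set of bounded measurable $\gamma$ with $\gamma_t\in\D$ for all $t$. It is complete for the distance given by $N(h):=\sup_t\e^{-\lambda t}\|h_t\|_\infty$. For $\gamma\in\C$, let $\Phi^\nu\gamma$ be the density of the solution of \eqref{L} with initial law $\nu$ and coefficients
\[
Z^\gamma_t(x):=b_t(x,\gamma_t(x),\gamma_t),\qquad \sigma^\gamma_t(x):=\sigma_t(x,\gamma_t).
\]
Section 3 and Lemma \ref{LL} apply with constants independent of $\gamma$, and \eqref{SI} holds. If $\nu$ has a bounded density $\ell_\nu$, then $\|\Phi^\nu\gamma\|_\infty\le c_1\|\ell_\nu\|_\infty$ by \eqref{G}. As before, the solutions of \eqref{E} correspond to the fixed points of $\Phi^\nu:\C\to\C$.

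\begin{lem}\label{LH}
For $\gamma\in\C$ and $u:=\Phi^\nu\gamma$, we have $\sup_t\|u_t\|_{C^\beta_b}\le c\|\ell_\nu\|_{C^\beta_b}$.
\end{lem}

\begin{proof}
Fix $t$, and write $a:=\sigma^\gamma(\sigma^\gamma)^*$, $\tau:=t-s$ and $A_s(y):=\tau^{-1}\int_s^ta_r(y)\,\dd r$. The matrices $A_s(y)$ are uniformly bounded, elliptic and Lipschitz in $y$. Let $Q_s(\cdot,y)$ be the normal density with mean $y$ and covariance $\tau A_s(y)$. Since $\partial_sQ_s=-\frac12\tr(a_s(y)\nabla_x^2Q_s)$, It\^o's formula gives, for $r<t$,
\begin{equation}\label{par}
F_r(y):=\E Q_r(X_r,y)=\int\ell_\nu(x)Q_0(x,y)\,\dd x+\int_0^r\!\!\int u_s(x)\Gamma_s(x,y)\,\dd x\,\dd s,
\end{equation}
where
\[
\Gamma_s(x,y):=\tfrac12\tr\big\{(a_s(x)-a_s(y))\nabla_x^2Q_s(x,y)\big\}+Z_s^\gamma(x)\cdot\nabla_xQ_s(x,y).
\]
The first term in \eqref{par} equals $\E\ell_\nu(y+\sqrt{tA_0(y)}\,\zeta)$ for a standard normal vector $\zeta$. As $\sqrt{A_0}$ is Lipschitz, its $C_b^\beta$-norm is at most $c\|\ell_\nu\|_{C_b^\beta}$.

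Differentiating the Gaussian, and using $|a_s(x)-a_s(y)|\le c|x-y|$ and $f\ge1$, we find
\[
|\Gamma_s|+\sqrt\tau\,|\nabla_y\Gamma_s|\le cf_s(x)\,\tau^{-\frac{d+1}2}\e^{-\frac{|x-y|^2}{c\tau}}.
\]
Use the gradient bound if $|y-y'|\le\sqrt\tau$, and the bound on $\Gamma_s$ otherwise. Provided $\kappa$ was chosen large enough, this gives
\[
|\Gamma_s(x,y)-\Gamma_s(x,y')|\le c|y-y'|^\beta\tau^{-\frac\beta2}f_s(x)\big\{H_{s,t}(x,y)+H_{s,t}(x,y')\big\}.
\]
By \eqref{Ho} and $\beta<\varepsilon$, the right side has $\dd x\,\dd s$-integral at most $c|y-y'|^\beta$. Since $\|F_r\|_\infty\le\|u\|_\infty\le c_1\|\ell_\nu\|_\infty$, we conclude that $\|F_r\|_{C_b^\beta}\le c\|\ell_\nu\|_{C_b^\beta}$ for all $r<t$.

Replacing $A_r(y)$ by $A_r(x)$ changes $Q_r(x,y)$ by at most $c|x-y|g_{t-r}(x-y)$. So for $\varphi\in C_0^\infty$, we have $\int Q_r(\cdot,y)\varphi(y)\,\dd y\to\varphi$ uniformly as $r\uparrow t$. Hence $\int\varphi F_r\to\E\varphi(X_t)$, and the bound passes to $u_t$ by the Arzel\`a--Ascoli theorem.
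\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u^i:=\Phi^{\nu_i}\gamma^i$, with corresponding processes $X^i$ and diffusion matrices $a^i$. Assume $S:=\|\ell_{\nu_2}\|_{C_b^\beta}\le\|\ell_{\nu_1}\|_{C_b^\beta}<\infty$. Let $p$ and $v$ be as in Theorem \ref{known} for $a^1$. It\^o's formula for $v_s(X^2_s)$ shows that $u^2$ satisfies \eqref{Du} with this kernel $p$, up to an extra term. Tested against $\varphi$, that term is
\[
\frac12\int_0^t\!\!\int\varphi(y)\int\tr\big\{h_s(x)\nabla_x^2p_{s,t}(x,y)\big\}\,\dd x\,\dd y\,\dd s,\qquad h_s:=u_s^2(a_s^2-a_s^1).
\]
Put $\vartheta:=\alpha\wedge\beta$. By {\bf (B)} and Lemma \ref{LH}, $\|h_s\|_{C_b^\vartheta}\le cS\|\gamma_s^1-\gamma_s^2\|_\infty$. Since $\int\nabla_x^2p_{s,t}(x,y)\,\dd x=0$, we may replace $h_s(x)$ by $h_s(x)-h_s(y)$. By Theorem \ref{known}(1), the inner integral is then at most $cS(t-s)^{\frac\vartheta2-1}\|\gamma_s^1-\gamma_s^2\|_\infty$ in absolute value. Also,
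\[
|u^1_sZ_s^{\gamma^1}-u^2_sZ_s^{\gamma^2}|\le f_s\big(\|u_s^1-u_s^2\|_\infty+cS\|\gamma_s^1-\gamma_s^2\|_\infty\big).
\]
Subtract the formulas for $u^1$ and $u^2$, and apply \eqref{K1} with $\mu$ the Lebesgue measure, so that $w_t=\e^{\lambda t}$. We obtain
\[
N(u^1-u^2)\le c_0\|\ell_{\nu_1}-\ell_{\nu_2}\|_\infty+c\lambda^{-\delta}N(u^1-u^2)+cS\big(\lambda^{-\delta}+\lambda^{-\frac\vartheta2}\big)N(\gamma^1-\gamma^2).
\]
Choose $\lambda$, increasing in $S$, so that the last two coefficients are at most $\frac13$. For $\nu_1=\nu_2$ the map is a contraction, which gives weak and strong well-posedness. For two fixed points we get $N(u^1-u^2)\le3c_0\|\ell_{\nu_1}-\ell_{\nu_2}\|_\infty$, which is the stability estimate. The H\"older bound is Lemma \ref{LH}.
\end{proof}

\section{Two counterexamples}

These examples justify Remark \ref{R}. In both, $d=m=T=1$ and $\sigma=1$.

\begin{exa}\label{X1}
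Let $k=p_0=q_0=\infty$ and $\theta\in(-1,-\frac12)$, so that $\theta>-\varepsilon$ and $k_0<0$. Let $X_0$ be uniform on $[0,1]$, and let $\rho_t$ and $\phi_t$ be the densities of $X_0+W_t$ and $W_t$. Since $\phi_t(x-1)\le\e^{-1/2}\phi_t(x)$ for $x\le0$, there is $c_*>0$ such that
\[
\|\rho_t(\cdot-t)-\rho_t\|_\infty\ge\rho_t(0)-\rho_t(-t)=\int_{-t}^0\big(\phi_t(x)-\phi_t(x-1)\big)\,\dd x\ge c_*\sqrt t.
\]
The drift $b_t(\rho):=\min\{1,c_*^{-1}t^\theta\|\rho-\rho_t\|_\infty\}$ satisfies {\bf (A)} with $b^{(1)}=0$ and constant $f$. Both $X_0+W_t$ and $X_0+W_t+t$ solve \eqref{E}, and both have bounded densities.
\end{exa}

\begin{exa}\label{X2}
Let $q_0<\infty$, $k>1$ and $V=\tL^k$. Put $M_n:=2^{n^2}$ and $z_n:=(2^nM_n)^{q_0}$ for $n\ge1$, and define
\[
b^{(1)}(x):=x,\qquad b_t^{(0)}(x):=-\sum_{n\ge1}(M_n+1)(x-\e^tz_n)1_{\{|x-\e^tz_n|\le3\}}.
\]
The summands have disjoint supports, and the $n$-th one meets a given unit ball for a time at most $8/z_n$. So $\|b^{(0)}\|_{\tL^{p_0}_{q_0}}\le c\sum_nM_nz_n^{-1/q_0}<\infty$. Thus $(A_1)$--$(A_3)$ hold with $f=1+|b^{(0)}|$ and any $\theta$.

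Let $X^n$ be a solution whose initial law $\nu_n$ is uniform on $[z_n,z_n+1]$. Until it leaves $(-3,3)$, the process $Y_t:=X^n_t-\e^tz_n$ coincides with the Ornstein--Uhlenbeck process
\[
O_t:=\e^{-M_nt}Y_0+\int_0^t\e^{-M_n(t-s)}\,\dd W_s.
\]
Integration by parts gives $|O_t|\le1+2\sup|W|$. Hence $Y=O$ on the event $\{\sup|W|<1\}$, which has some probability $c_*>0$. As $\E O_1^2\le1/M_n$, Chebyshev's and H\"older's inequalities give
\[
c_*-M_n^{-1/2}\le\PP\big(|Y_1|\le M_n^{-1/4}\big)\le\big(2M_n^{-1/4}\big)^{1-\frac1k}\|\ell_{X_1^n}\|_{\tL^k}.
\]
So $2^{-n}\|\ell_{X^n_1}\|_{\tL^k}\to\infty$, although $\|\nu_n\|_{\tL^k}\le1$. The conclusions (1) and (2) of Theorem \ref{T1} therefore cannot both hold, even for compactly supported initial laws. Conditioning on $X_0$ also shows that no solution with initial law $\sum_n2^{-n}\nu_n$ has $\ell_{X_1}\in\tL^k$.
\end{exa}

\end{document}
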